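\documentclass[leqno]{article}
\usepackage{amssymb,amsmath}
\title{\bf Tame coverings over the ring of all algebraic integers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{itheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{demo}[1]{\par\medskip\noindent{\bf #1}\enspace}{\hfill$\square$\par\medskip}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Zb}{{\bar\Z}}
\newcommand{\Qb}{{\bar\Q}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\gd}{{\mathfrak d}}
\newcommand{\Spec}{\mathop{\rm Spec}\nolimits}

\begin{document}
\maketitle

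This paper bounds the abelian tame coverings of a scheme over a ring of integers in a way which
is insensitive to extensions of the ground field. Number fields are subfields of $\Qb\subset\C$,
and $\Zb$ is the ring of all algebraic integers. By an {\bf arithmetic scheme} over a number
field $k$ we mean a normal, separated, flat $\cO_k$-scheme $X$ of finite type whose geometric
generic fibre $X_\Qb$ is connected. For a nonempty open subscheme $U\subset X$, let
\[
\Pi=\pi_1^t(X,X-U)
\]
be the tame fundamental group defined by Schmidt in \cite{S1}. Theorem~2 of that paper, which
builds on work of Katz and Lang \cite{K-L}, says that $\Pi^{ab}$ is finite if
$X\to\Spec(\cO_k)$ is surjective. Variants for other notions of tameness are proved in \cite{S2}
and \cite{K-S}. Recently Lu \cite{Lu} showed that the geometric part of the fundamental group of
a N\'eron model is finite. Steklov (\cite{St}, th.~A) showed, for surjective $X$, that all open
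subgroups of the image of $\pi_1(X_\Qb)$ in $\pi_1(X)$ have finite abelianization. This image
can itself be infinite, by examples of Chenal \cite{Ch} and Keller--Pagano \cite{K-P}.

\medskip
In these statements the number field is fixed. The proofs in \cite{K-L}, \cite{S1} and \cite{St}
rest on the finiteness of Galois coinvariants, which is lost over $\Qb$. We allow all extensions
of the ground field, however wildly ramified. For a number field $F\supset k$, let $X^F$ and
$U^F$ be the normalizations of $X_{\cO_F}$ and $U_{\cO_F}$. The {\bf tame fundamental group over
$\Zb$} is
\[
\bar\Pi=\varprojlim_F\ \pi_1^t(X^F,X^F-U^F).
\]
We also weaken the surjectivity assumption. Let $S$ be the finite set of primes of $k$ over
which the fibre of $X$ is empty, and put
\[
\theta(X)=\max_p\ \frac1{[k:\Q]}\sum_{\p\in S,\ \p|p}[k_\p:\Q_p].
\]
This number does not change under extensions of $k$. It is zero if and only if
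$X\to\Spec(\cO_k)$ is surjective.

\begin{itheorem}\label{i1}
Let $X$ be an arithmetic scheme over $k$ and let $U\subset X$ be open and nonempty. There is a
constant $c$ with the following properties.
\begin{itemize}
\item[\rm (i)] If $X\to\Spec(\cO_k)$ is surjective, then every open subgroup $H$ of index $n$ in
$\bar\Pi$ or in $\Pi$ satisfies $\#H^{ab}\le c^{\,n}$.
\item[\rm (ii)] If $\theta(X)<1/2$, then every open subgroup $H$ of index $n$ in $\bar\Pi$
satisfies $\#H^{ab}\le(2n)^{cn}$. In particular, $\bar\Pi^{ab}$ is finite.
\end{itemize}
\end{itheorem}

The case $H=\Pi$ is Schmidt's theorem. Steklov's theorem also follows, because his group is a
quotient of $\bar\Pi$. Exponential growth in (i) does occur, for both groups
(examples~\ref{exgrowth} and~\ref{exgrowth2}), and $\bar\Pi^{ab}$ can be infinite when
$\theta(X)=1/2$ (example~\ref{exhalf}). We do not know whether the bound in (ii) can be improved
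to $c^{\,n}$.

\medskip
Theorem~\ref{i1} is deduced from an explicit inequality which needs no tameness assumption. Let
$Y$ be an arithmetic scheme which is smooth over $\cO_k$. In section~\ref{tamesect} we attach to
a connected finite \'etale covering $Z\to Y_\Qb$ its root different $d(Z)\ge1$. It measures the
wild ramification along the closed fibres and equals $1$ for tame coverings. In
section~\ref{heightsect} we define a height $h(Y)$. For the N\'eron model of a semistable abelian
variety, and for the smooth locus of a stable curve, this is the stable Faltings height in
Deligne's normalization. Let $m_g$ be the infimum of the stable Faltings heights of
$g$-dimensional abelian varieties over $\Qb$, with $m_0=0$. By a theorem of Bost (see \cite{G-R},
appendix),
\begin{equation}\label{bost}
\exp(-2m_g)\le(2\pi)^g .
\end{equation}

\begin{itheorem}\label{i2}
Let $Y$ be a smooth arithmetic scheme with $\theta=\theta(Y)<1/2$. Let $s$ be the dimension of
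the semi-abelian Albanese variety of\/ $Y_\Qb$, let $g$ be the dimension of its abelian quotient,
and let $\tau$ be the order of the torsion subgroup of $\pi_1(Y_\Qb)^{ab}$. Then every connected
abelian \'etale covering $Z\to Y_\Qb$ of degree $N$ satisfies
\[
(N/\tau)^{1-2\theta}\ \le\ \exp\big(2h(Y)-2m_g\big)\cdot d(Z)^{2s}.
\]
\end{itheorem}

In particular, only finitely many abelian coverings of $Y_\Qb$ have root different below a given
bound. Equality holds for infinitely many elliptic curves (example~\ref{exsharp}). For a proper
arithmetic surface whose generic fibre has genus $g$ and Jacobian $J$, we obtain
\[
\#\bar\Pi^{ab}\le(2\pi)^g\exp(2h(J)),
\]
whatever the ground field, the model and the open subscheme $U$ (corollary~\ref{proper}).

\medskip
The proof of theorem~\ref{i2} is based on Faltings' formula for the change of the height under an
isogeny \cite{Fa}. Stevens \cite{Sv} applied this formula to \'etale isogenies of elliptic curves
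over $\Q$. The idea of using it to control the fundamental group of a N\'eron model appears in
Lu's paper \cite{Lu}, and we claim no novelty for the argument in the case of \'etale coverings of
N\'eron models. To pass to theorem~\ref{i1}, we show in section~\ref{finsect} that the height
grows at most linearly along \'etale coverings of a suitable open curve. Here we use evaluation
maps as in Bost's slope method \cite{Bo}. Polynomial bounds for the Faltings heights of coverings
of curves are due to Javanpeykar \cite{Ja}, and linear bounds over complex function fields to
Edixhoven, de Jong and Schepers \cite{EJS}.

\section{Tame coverings over $\Zb$}\label{tamesect}

Let $X$ be an arithmetic scheme over $k$ with function field $K$, and let $U$ and $S$ be as above.
By \cite{S1}, cor.~1.13, a finite Galois extension $L|K$ corresponds to a quotient of $\Pi$ if and
only if the normalization of $X$ in $L$ is \'etale over $U$ and the inertia group of each of its
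points has order prime to the residue characteristic. We call such coverings tame. Tameness is
stable under base change (\cite{S1}, lemma~1.5). So the maximal extension $K^F$ of $KF$ which is
tame for $(X^F,U^F)$ increases with $F$, and
\[
\bar\Pi=G\big(\textstyle\bigcup_F K^F\,\big|\,K\Qb\big).
\]
Thus $\bar\Pi$ is a quotient of $\pi_1(U_\Qb)$. Each of its finite quotients is the group of a
geometrically connected tame Galois covering of some $X^F$. If $X=U$ is smooth, then
$\bar\Pi=\pi_1(X_\Zb)$.

We write $\cO_{F,S}$ for the ring of elements of $F$ which are integral outside $S$. For an
$\cO_F$-scheme $V$, we write $V[S^{-1}]$ for the complement of the fibres above $S$. Two known
results will be used repeatedly.

\begin{theorem}[Rumely \cite{Ru}, Moret-Bailly \cite{MB}]\label{rumely}
There is a number field $F\supset k$ with $X(\cO_{F,S})\ne\varnothing$.
\end{theorem}

The closure of a proper closed subset of $X_k$ contains no generic point of a closed fibre, so
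removing it does not change $S$. Hence the points given by theorem~\ref{rumely}, for varying $F$,
are Zariski dense in $X_\Qb$.

\begin{theorem}[Epp \cite{Ep}; see \cite{SP}, Tag 09IL]\label{epp}
Let $V$ be a flat $\cO_k$-scheme of finite type with geometrically integral generic fibre. For all
sufficiently large number fields $F$, the normalization of\/ $V_{\cO_F}$ is smooth over $\cO_F$ at
the generic points of all its fibres.
\end{theorem}

Now let $Y$ be a smooth arithmetic scheme over $k$ and let $Z\to Y_\Qb$ be a connected finite
\'etale covering. If $F$ is large enough, then $Z$ descends to a covering of $Y_F$, and the
normalization $f:\cZ\to Y_{\cO_F}$ of $Y_{\cO_F}$ in this covering is smooth over $\cO_F$ at the
generic points $\zeta$ of all closed fibres. We then call $\cZ$ a {\bf model} of $Z$.

\begin{defi}
Let $\gd\subset\cO_F$ be the largest ideal which annihilates the stalks of\/
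$\Omega_{\cZ/Y_{\cO_F}}$ at all these points $\zeta$. The {\bf root different} of $Z$ is
\[
d(Z)=\#(\cO_F/\gd)^{1/[F:\Q]}.
\]
\end{defi}

The ideal $\gd$ is nonzero because $f$ is \'etale on the generic fibre. Smoothness and
differentials are compatible with base change, and two descents of $Z$ become isomorphic over a
larger field. So $d(Z)$ does not depend on the model. With $\Omega$ denoting differentials
relative to $\cO_F$, the definition gives
\begin{equation}\label{diff}
\gd\cdot\Omega_{\cZ,\zeta}\subset(f^*\Omega_Y)_\zeta\quad\hbox{for all }\zeta .
\end{equation}

\begin{lemma}\label{dlemma}
Let $Z\to Y_\Qb$ be a connected \'etale covering of degree $n$.
\begin{itemize}
\item[\rm (i)] $d(Z)=1$ if and only if $Z$ extends to a finite \'etale covering of\/ $Y_\Zb$.
\item[\rm (ii)] If $Z$ descends to a covering of some $Y_F$ which is tamely ramified at the generic
points of the closed fibres of\/ $Y_{\cO_F}$, then $d(Z)=1$.
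\item[\rm (iii)] The ideal $\gd$ divides the least common multiple of\/ $1,\ldots,n$.
\end{itemize}
\end{lemma}

\begin{demo}{Proof:}
We have $d(Z)=1$ if and only if $f$ is unramified in codimension one. So (i) follows from the
purity of the branch locus.

In (ii), only finitely many fibres contain a ramified point. Choose an extension of $F$ whose
ramification indices above these primes are divisible by $n!$. By Abhyankar's lemma, the covering
becomes unramified in codimension one after this extension.

For (iii), consider the extension $\hat\cO_{f(\zeta)}\subset\hat\cO_\zeta$ of complete discrete
valuation rings. It has some degree $\nu\le n$. By smoothness, a uniformizer $\varpi\in F$ of the
prime below $\zeta$ is a uniformizer of both rings. Let $(\varpi^a)$ be the different. The trace
$\nu\varpi^{-a}$ of $\varpi^{-a}$ is integral, so the different divides $\nu$. A finite extension
of regular rings is a local complete intersection. Hence the different is the Fitting ideal of
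the module of relative differentials, and it annihilates this module.
\end{demo}

Part (iii) is a simple case of a bound of Lenstra which is used in \cite{Ja}. The next proposition
reduces the study of $\bar\Pi$ to \'etale coverings of smooth curves.

\begin{prop}\label{curve}
Assume that $\dim X_k\ge1$. Then there are a number field $F\supset k$ and a smooth arithmetic
scheme $C$ over $F$, of relative dimension one and surjective over $\Spec(\cO_F)$, such that
$\bar\Pi$ is a quotient of $\pi_1(C[S^{-1}]_\Zb)$.
\end{prop}

\begin{demo}{Proof:}
Choose a smooth affine dense open subscheme $V\subset U_k$ and embed it into a projective space.
For a general complex linear subspace $L$ of codimension $\dim V-1$, the intersection
$L\cap V_\C$ is a smooth connected curve whose fundamental group surjects onto $\pi_1(V_\C)$
(Bertini's theorem and \cite{F-L}, th.~1.1). For \'etale fundamental groups this property is
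invariant under ${\rm Aut}(\C|k)$. It therefore holds on a dense open subset of the Grassmannian
which is defined over $k$. The corresponding curves sweep out a dense open subset of $V$. By
theorem~\ref{rumely}, one of them, say $\Gamma$, is defined over a number field $F$ and passes
through a point of $X(\cO_{F,S})$.

Take the closure of $\Gamma$ in $X_{\cO_F}$, and remove the closures of the finitely many points
of its generic fibre which do not lie on $\Gamma$. This gives a flat model $C_0$ of $\Gamma$ with
image $\Spec(\cO_{F,S})$. The same procedure in projective space over $\cO_F$ gives a model $C_1$
of $\Gamma$ without empty fibres. The two models agree over a dense open subset of the base, so we
can glue the fibres of $C_1$ above $S$ to $C_0$. Now enlarge $F$ as in theorem~\ref{epp},
normalize, and let $C$ be the smooth locus. Then $C$ has generic fibre $\Gamma$ and no empty
fibres, and we have a morphism $C[S^{-1}]\to X$.

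For $F'\supset F$, the morphism $C[S^{-1}]_{\cO_{F'}}\to X_{\cO_{F'}}$ lifts to $X^{F'}$. Indeed,
its source is normal, and $X^{F'}\to X_{\cO_{F'}}$ is finite and an isomorphism on generic fibres.
So a tame covering of $X^{F'}$ pulls back to an \'etale covering of $\Gamma_{F'}$ which is tame
along the closed fibres of $C[S^{-1}]_{\cO_{F'}}$. By lemma~\ref{dlemma}\,(i) and (ii), the
surjection $\pi_1(\Gamma_\Qb)\to\bar\Pi$ factors through $\pi_1(C[S^{-1}]_\Zb)$.
\end{demo}

\begin{remark}\rm
The bounds of theorem~\ref{i1} pass to quotient groups. So the theorem also holds for nonseparated
$X$, since such an $X$ contains a separated open subscheme with the same image in $\Spec(\cO_k)$.

Likewise, (i) holds for the tame fundamental group, in the sense of \cite{K-S}, of any regular
arithmetic scheme $U$. To see this, take a normal compactification of $U$. Remove its singular
locus, the singular locus of the reduced boundary, and all boundary components other than vertical
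divisors. The resulting scheme $X$ is regular and surjective over $\Spec(\cO_k)$, and $X-U$ is a
regular divisor. By \cite{S1}, prop.~1.14, the group in question is a quotient of
$\pi_1^t(X,X-U)$.
\end{remark}

\section{Heights and abelian coverings}\label{heightsect}

Let $G$ be a semi-abelian variety over $\Qb$. It is an extension of an abelian variety $A$ of
dimension $g$ by a torus $T$ with character group $\hat T$. Choose a number field $F$ over which
$G$ is defined, $T$ is split and $A$ is semistable.

Then $G$ has a N\'eron model over $\cO_F$, locally of finite type. Every morphism from the generic
fibre of a smooth $\cO_F$-scheme to $G$ extends to a morphism to this model. Its identity
component is an extension of the connected N\'eron model of $A$ by a split torus (\cite{BLR},
10.1, prop.~7 and its proof). Let $\omega_G$ be the $F$-vector space of invariant differentials on
$G$, and let $M_G\subset\omega_G$ be the lattice of those which extend to the N\'eron model. We
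have an exact sequence
\begin{equation}\label{neron}
0\longrightarrow M_A\longrightarrow M_G\longrightarrow\hat T\otimes\cO_F\longrightarrow0,
\end{equation}
in which a character is identified with its logarithmic differential. In particular, the formation
of $M_G$ commutes with extensions of $F$.

For an embedding $\sigma:F\to\C$, we put a norm on $\det\omega_A\otimes_\sigma\C$ by
\[
\|\eta\|_\sigma^2=(2\pi)^{-g}\Big|\int_{A_\sigma(\C)}\eta\wedge\bar\eta\,\Big|.
\]
Giving norm $1$ to the generators of $\det\hat T$, we obtain norms on
$\det\omega_G=\det\omega_A\otimes\det\hat T$. For an $\cO_F$-lattice $M\subset\omega_G$ we set
\[
\deg_G(M)=\frac1{[F:\Q]}\Big(\log\#(\det M/\cO_F\eta)-\sum_\sigma\log\|\eta\|_\sigma\Big),
\]
where $\eta$ is any nonzero element of $\det M$. By (\ref{neron}), $\deg_G(M_G)$ is the stable
Faltings height $h(A)$.

\medskip
Let $Y$ be a smooth arithmetic scheme over $k$, and let $S$ be the set of primes with empty fibre.
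Let $\alpha:Y_\Qb\to G$ be the Albanese morphism, that is, the universal morphism to a
semi-abelian variety. We use two of its properties (see \cite{Ii}, and also \cite{S-Sz}). The map
$\alpha^*$ is injective on invariant differentials. The map $\pi_1(Y_\Qb)^{ab}\to\pi_1(G)$ is
surjective, and its kernel is the torsion subgroup, which is finite.

Choose $F\supset k$ as above such that $\alpha$ is defined over $F$. Let $M_Y$ be the module of all
$\omega\in\omega_G$ such that $\alpha^*\omega$ extends to a section of $\Omega_Y$ on $Y_{\cO_F}$
and $\omega\in(M_G)_\p$ for all primes $\p$ above $S$. Its formation commutes with extensions of
$F$, and $M_G\subset M_Y$ by the N\'eron property.

The module $M_Y$ is a lattice. Indeed, after enlarging $F$, theorem~\ref{rumely} gives finitely
many points $y_i\in Y(\cO_{F,S})$ for which $\omega_G\to\bigoplus_i y_i^*\Omega_Y\otimes F$ is
injective. The image of $M_Y$ lies in the finitely generated $\cO_{F,S}$-module
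$\bigoplus_i y_i^*\Omega_Y$, and $(M_Y)_\p=(M_G)_\p$ for $\p$ above $S$.

\begin{defi}
The {\bf height} of\/ $Y$ is $h(Y)=\deg_G(M_Y)$.
\end{defi}

This number is independent of $F$. Removing closed fibres from $Y$ can only decrease $M_Y$, hence
also $h(Y)$.

\begin{demo}{Proof of theorem \ref{i2}:}
Divide $Z$ by the image of the torsion subgroup of $\pi_1(Y_\Qb)^{ab}$. The quotient is the
pull-back under $\alpha$ of an isogeny $\varphi:B\to G$ of semi-abelian varieties, of degree
$N_1\ge N/\tau$. Write $N_1=N_TN_A$, where $N_T$ and $N_A$ are the degrees of the induced isogenies
of the tori and of the abelian quotients.

Enlarge $F$ so that $Z$ has a model $f:\cZ\to Y_{\cO_F}$, the lattice $M_B$ is defined, and both
$\varphi$ and the morphism $\beta:Z\to B$ with $\varphi\beta=\alpha f$ are defined over $F$. We
identify $\omega_G$ with $\omega_B$ by means of $\varphi^*$. Then $M_G\subset M_B$. We will estimate
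$\deg_G(M_B)$ from both sides.

At each $\sigma$, the norm on $\det\omega_B$ is $N_TN_A^{1/2}$ times the norm on $\det\omega_G$.
Moreover, $\deg_B(M_B)$ is the height of an abelian variety of dimension $g$. Therefore
\begin{equation}\label{lower}
\deg_G(M_B)=\deg_B(M_B)+\log N_T+\tfrac12\log N_A\ \ge\ m_g+\tfrac12\log N_1 .
\end{equation}

Let $\p$ be a prime of $F$ which is not above $S$. We claim that
\begin{equation}\label{good}
(\gd M_B)_\p\subset(M_Y)_\p .
\end{equation}
Let $\omega\in M_B$ and $a\in\gd$. By the N\'eron property, $\beta^*\omega=f^*\alpha^*\omega$ is
regular on the smooth locus of $\cZ$. Let $\xi$ be a generic point of the fibre of $Y_{\cO_F}$
over $\p$, and let $\zeta\in\cZ$ lie over $\xi$. By (\ref{diff}), the coefficients of
$a\alpha^*\omega$ in a basis of $\Omega_{Y,\xi}$ lie in $\cO_\zeta$. They are rational functions on
$Y_F$, so they lie in $\cO_\xi$. Thus $a\alpha^*\omega$ has no pole along the fibre over $\p$,
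which proves (\ref{good}).

Now let $\p$ lie above $S$, so that $(M_Y)_\p=(M_G)_\p$. We claim that
\begin{equation}\label{bad}
{\rm length}\,(M_B/M_G)_\p\le v_\p(N_1).
\end{equation}
By (\ref{neron}), we may treat the tori and the abelian quotients separately. The tori contribute
$v_\p(N_T)$. The isogeny of the semistable abelian quotients extends to a flat quasi-finite
homomorphism of connected N\'eron models. Let $\cal K$ be the finite part of its kernel over the
completion of $\cO_F$ at $\p$. It is a finite flat commutative group scheme whose order divides
$N_A$. The contribution of the abelian quotients is the length of the module $\omega_{\cal K}$ of
invariant differentials. If ${\cal K}'$ denotes the Cartier dual, then
\[
{\rm length}\,\omega_{\cal K}+{\rm length}\,\omega_{{\cal K}'}=v_\p(\#{\cal K})
\]
(\cite{Ra}, appendix). This proves (\ref{bad}).

Summing (\ref{good}) and (\ref{bad}) over all primes and using the definition of $\theta$, we get
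\[
\deg_G(M_B)\le h(Y)+s\log d(Z)+\theta\log N_1 .
\]
Together with (\ref{lower}), this gives $(\frac12-\theta)\log N_1\le h(Y)-m_g+s\log d(Z)$. The
theorem follows because $N_1\ge N/\tau$.
\end{demo}

\begin{corol}\label{proper}
Let $X$ be an arithmetic scheme which is proper over $\cO_k$. Assume that $X_\Qb$ is an abelian
variety $A$ of dimension $g$, or a curve of genus $g$ with Jacobian $A$. Then, for every nonempty
open $U\subset X$,
\[
\#\bar\Pi^{ab}\le\exp\big(2h(A)-2m_g\big)\le(2\pi)^g\exp(2h(A)).
\]
\end{corol}

\begin{demo}{Proof:}
Consider a tame Galois covering of $X^F$. By properness, a point of characteristic zero on it has
specializations of every residue characteristic. Its inertia group is contained in theirs and is
therefore trivial. So the covering is \'etale on the generic fibre. This settles the case $g=0$.

For $g>0$, enlarge $k$ so that $X_k$ has a rational point and semistable reduction. Let $Y$ be the
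N\'eron model if $X_k$ is an abelian variety, and the smooth locus of the stable model if $X_k$ is
a curve of genus at least $2$. In both cases $M_Y=M_A$. This is clear in the first case. In the
second, the stable model is normal and the complement of $Y$ is finite, so $M_Y$ is the module of
sections of the dualizing sheaf. This module equals $M_A$ by duality, because ${\rm Pic}^0$ of the
stable model is the connected N\'eron model of $A$ (\cite{BLR}, 9.7, cor.~2). Hence $h(Y)=h(A)$. We
also have $\theta(Y)=0$ and $\tau=1$.

A generic point of a closed fibre of $Y_{\cO_F}$ defines a discrete valuation, which has a centre
on the proper scheme $X^F$. In a Galois covering, the inertia group of a valuation is contained in
that of its centre. So tame coverings of $X^F$ are tame along the closed fibres of $Y_{\cO_F}$. Now
apply lemma~\ref{dlemma}\,(ii), theorem~\ref{i2} and (\ref{bost}).
\end{demo}

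For the next two examples, let $E_0$ be the elliptic curve with complex multiplication by
$\Z[\zeta_3]$. Deligne \cite{De} showed that $h(E_0)=m_1=-0.7487\ldots$ Let $p\equiv1\bmod3$ be a
prime, and write $p=\varpi\bar\varpi$ in $\Z[\zeta_3]$. Choose $k\supset\Q(\zeta_3)$ such that the
$p$-torsion of $E_0$ is rational and $E_0$ extends to an elliptic curve ${\cal E}_0$ over $\cO_k$.

\begin{example}\label{exsharp}\rm
At a prime above $p$, the kernel of reduction on $E_0[p]$ is $E_0[\varpi]$ or $E_0[\bar\varpi]$.
Any third subgroup of order $p$ therefore extends to an \'etale subgroup scheme of ${\cal E}_0$.
Let $\cal E$ be the quotient. The isogeny ${\cal E}_0\to\cal E$ is \'etale, so it identifies the
lattices of N\'eron differentials, and $h({\cal E})=m_1+\frac12\log p$. Composing it with
multiplication by an integer $m\ge1$, we get a covering $Z$ of ${\cal E}_\Qb$ with $d(Z)=m$ and
\[
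N=pm^2=\exp\big(2h({\cal E})-2m_1\big)\,d(Z)^2 .
\]
So equality holds in theorem~\ref{i2} for all $p$ and $m$. The case $m=1$ shows that the first
inequality of corollary~\ref{proper} is an equality for $\cal E$. The powers ${\cal E}^g$ show
that, for $\theta=0$, neither the coefficient $2$ of the height nor the exponent $2s$ can be
lowered in any dimension.
\end{example}

\begin{example}\label{exhalf}\rm
Let $X=U$ be obtained from ${\cal E}_0$ by removing the fibres above $\varpi$. Then
$\theta(X)=1/2$. Multiplication by $\varpi^j$ is an \'etale covering of $X$ for every $j$. Hence
$\bar\Pi$ surjects onto $\Z_p$.
\end{example}

\section{A uniform finiteness result}\label{finsect}

In this section we prove theorem~\ref{i1} in the following form.

\begin{theorem}\label{main}
Let $X$ be an arithmetic scheme with $\theta(X)<1/2$, let $U\subset X$ be open and nonempty, and
let $t$ be the number of rational primes below $S$. There is a constant $c$ such that
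\[
\log\#H^{ab}\le cn(1+t\log n)
\]
for every open subgroup $H$ of index $n$ in $\bar\Pi$. If $t=0$, the same holds for the open
subgroups of\/ $\Pi$.
\end{theorem}

We have to bound the heights of the coverings of an open curve. For this we need differentials of
the third kind of controlled size, although the ramification at infinity is arbitrary. For a form
$\eta$ of type $(1,0)$ or $(0,1)$ on a Riemann surface $W$, we put
$\|\eta\|_W^2=\frac1{2\pi}\int_W|\eta\wedge\bar\eta|$.

\begin{lemma}\label{third}
Let $R$ be a compact connected Riemann surface, $D\subset R$ a finite set, $P_0\in D$, and
$P_1,\ldots,P_m$ distinct points of $R-D$. There are a constant $c_0$ and a disjoint union
$\Delta\subset R-D$ of discs around $P_1,\ldots,P_m$ with the following property.

Let $f:R'\to R$ be a connected branched covering of degree $n$ which is unramified outside
$D-\{P_0\}$, and put $D'=f^{-1}(D)$. Then there are forms
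$\eta_1,\ldots,\eta_r\in H^0(R',\Omega(D'))$ whose residue divisors are a $\Z$-basis of the group
of divisors of degree zero supported on $D'$, and such that
\[
\prod_{i=1}^r\|\eta_i\|_{f^{-1}(\Delta)}\le c_0^{\,n}.
\]
\end{lemma}

\begin{demo}{Proof:}
Put $D_1=D-\{P_0\}$. Choose finitely many loops at $P_0$ which generate $\pi_1(R-D_1,P_0)$. For
each $x\in D_1$, choose a path from $P_0$ to $x$ which meets $D_1$ only at its end. We may assume
that all these loops and paths avoid $P_1,\ldots,P_m$.

Cut them into finitely many pieces, each contained in the part $|q|<1$ of a coordinate disc
$W=\{|q|<3\}$ whose closure contains none of $P_1,\ldots,P_m$. For the last piece of the path to
$x\in D_1$, we take $W$ centred at $x$ with $W\cap D_1=\{x\}$. For all other pieces, we take $W$
disjoint from $D_1$. Choose $\Delta$ disjoint from all the discs $W$. Finally, fix a smooth function
$\chi$ of $|q|$ which is $1$ for $|q|\le3/2$ and $0$ for $|q|\ge2$.

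Consider a lift of one piece to $R'$. It lies in a component $W'$ of $f^{-1}(W)$, which has a
coordinate $z$ with $q=z^e$. Its end points $a$ and $b$ satisfy $|a|,|b|<1$. On $|z|\ge1$ the
function
\[
\psi=\log\frac{z-a}{z-b}=\sum_{j\ge1}\frac{b^j-a^j}{j\,z^j}
\]
is single-valued. By Parseval's formula, the mean value of $|\psi|^2$ on every circle
$|z|=\rho\ge1$ is at most $4\sum j^{-2}<7$.

Let $\gamma$ be the closed $1$-form on $R'-\{a,b\}$ which equals $dz/(z-a)-dz/(z-b)$ on the part
$|q|\le3/2$ of $W'$, equals $d(\chi\psi)$ on the part $|q|\ge1$, and is zero outside $W'$. Its
$(0,1)$-part $\gamma^{0,1}=\psi\,\bar\partial\chi$ is smooth on $R'$. Since $\chi$ is invariant
under rotations,
\[
\|\gamma^{0,1}\|^2_{R'}\le7e\,\|\bar\partial\chi\|_W^2 .
\]
Write the orthogonal Hodge decomposition as $\gamma^{0,1}=\bar\partial u+\bar\vartheta$, with $u$ a
smooth function and $\vartheta$ a holomorphic form on $R'$. Then
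\[
\eta=\gamma-du-\bar\vartheta=\gamma^{1,0}-\partial u
\]
is closed and of type $(1,0)$. So it is a meromorphic form with at most simple poles and with
residue divisor $[a]-[b]$. On $f^{-1}(\Delta)$ it equals $-\partial u$. By Stokes' theorem,
$\|\partial u\|_{R'}=\|\bar\partial u\|_{R'}\le\|\gamma^{0,1}\|_{R'}$. Hence
$\|\eta\|_{f^{-1}(\Delta)}\le c_1\sqrt e$, where $c_1$ does not depend on $f$.

Now take a lift of one of the chosen loops or paths, running from $y_0\in f^{-1}(P_0)$ to
$y\in D'$, and add up the forms attached to its pieces. The poles at the intermediate points
cancel. We get a form in $H^0(R',\Omega(D'))$ with residue divisor $[y_0]-[y]$. Its norm on
$f^{-1}(\Delta)$ is at most $c_2\sqrt{e_y}$, where $e_y$ is the ramification index at $y$ and
$c_2\ge1$ does not depend on $f$.

Since $R'$ is connected, the lifts of the loops form a connected graph with vertex set
$f^{-1}(P_0)$. Choose a spanning tree of this graph. For each $y\in f^{-1}(D_1)$, add one lifted
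path ending at $y$. This gives a tree with vertex set $D'$, so the residue divisors attached to its
edges form a basis as required. Each ramified point is used only once, and
$\sum_{y\in D'}e_y=n\,\#D$. So the product of the norms is at most
$\prod_{y\in D'}c_2\sqrt{e_y}\le(2c_2)^{n\,\#D}$.
\end{demo}

\begin{prop}\label{linear}
Let $C$ be a smooth arithmetic scheme over $k$, of relative dimension one and surjective over
$\Spec(\cO_k)$. Let $C^\circ\subset C$ be the complement of the closure of a point $P_0\in C(k)$.
There is a constant $c$ with the following property.

Let $Z\to C_\Qb$ be a connected \'etale covering of degree $n$ with model $\cZ$. Let $\cZ^\circ$ be
the preimage of $C^\circ$ in $\cZ$, and let $Y$ be the smooth locus of $\cZ^\circ$. Then the
Albanese variety of\/ $Y_\Qb$ has dimension $s\le cn$, and
\[
h(Y)\le cn\,\big(1+\log d(Z)\big).
\]
\end{prop}

\begin{demo}{Proof:}
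Let $R$ be the smooth compactification of $C_k$ and put $D=R-C^\circ_k$. Fix an integer $m\ge1$
with $m>\deg\Omega_R(D)$. We enlarge $k$ once and for all so that $C^\circ$ has $m$ distinct
sections $P_1,\ldots,P_m$ (theorem~\ref{rumely}). For each $j$, choose a nonzero homomorphism
$\partial_j:P_j^*\Omega_C\to\cO_k$.

Let $F$ be the field of definition of $\cZ$. Let $f:R'\to R_F$ be the compactification of the
covering, and let $D'$ be the reduced preimage of $D$. We may assume that all points above $D$ and
above the $P_j$ are $F$-rational, and that the Jacobian $A$ of $R'$ is semistable. The Albanese
variety $G$ of $Y_F=R'-D'$ is the generalized Jacobian with modulus $D'$. So
\[
\omega_G=H^0(R',\Omega(D')),\qquad\omega_A=H^0(R',\Omega).
\]
The group $\hat T$ consists of the divisors of degree zero supported on $D'$, and the map
$\omega_G\to\hat T\otimes F$ is given by residues.

For each of the $mn$ points $Q\in R'$ lying above some $P_j$, define a linear form on $\omega_G$ by
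$\ell_Q(\omega)=\partial_j(\omega(Q))$. This makes sense because $f$ is \'etale at $Q$. The line
bundle $\Omega(D')=f^*\Omega_R(D)$ has degree less than $mn$, so the $\ell_Q$ have trivial common
kernel. Hence $s\le mn$, and $s$ of the forms $\ell_Q$ are linearly independent. Let
$\lambda:\det\omega_G\to F$ be their exterior product.

Let $\omega\in\gd M_Y$. By (\ref{diff}), $\omega$ is a section of the line bundle $f^*\Omega_C$ at
all points of codimension one of $\cZ^\circ$. By normality it is a section on all of $\cZ^\circ$.
Each $Q$ extends to a section of $\cZ^\circ$, because $\cZ^\circ$ is finite over $C^\circ$. So
$\ell_Q(\omega)\in\cO_F$, and $\lambda$ embeds $\det(\gd M_Y)$ into $\cO_F$. For nonzero
$\eta\in\det(\gd M_Y)$, the index of $\cO_F\eta$ is therefore at most
$\prod_\sigma|\sigma\lambda(\eta)|$. This yields
\begin{equation}\label{slope}
h(Y)-s\log d(Z)=\deg_G(\gd M_Y)\le\max_\sigma\,\log\|\lambda\|_\sigma .
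\end{equation}

Fix $\sigma$ and apply lemma~\ref{third} to $R_\sigma(\C)$. The covering is unramified over $P_0$,
as the lemma requires. Complete the forms $\eta_1,\ldots,\eta_r$ by an orthonormal basis
$\eta_{r+1},\ldots,\eta_s$ of the holomorphic forms on $R'_\sigma(\C)$. The exterior product of
such an orthonormal basis has norm $1$ in $\det\omega_A\otimes_\sigma\C$. Since the residues of
$\eta_1,\ldots,\eta_r$ are a basis of $\hat T$, it follows that
$\|\eta_1\wedge\cdots\wedge\eta_s\|_\sigma=1$.

The set $f^{-1}(\Delta)$ consists of $n$ disjoint copies of $\Delta$. So the mean value inequality
gives
\[
\sum_Q|\ell_Q(\eta_i)|^2\le c_3^2\,\|\eta_i\|^2_{f^{-1}(\Delta)},
\]
with $c_3\ge1$ independent of $f$. By Hadamard's inequality,
\[
\|\lambda\|_\sigma=|\lambda(\eta_1\wedge\cdots\wedge\eta_s)|
\le c_3^{\,s}\prod_{i=1}^s\|\eta_i\|_{f^{-1}(\Delta)}\le(c_3^{\,m}c_0)^n .
\]
The constants $c_0$ and $c_3$ depend only on the restriction of $\sigma$ to $k$, for which there
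are finitely many possibilities. The proposition now follows from (\ref{slope}).
\end{demo}

\begin{demo}{Proof of theorem \ref{main}:}
We first treat $\bar\Pi$. This group is trivial if $\dim X_k=0$. Otherwise, by
proposition~\ref{curve}, we may enlarge $k$ and replace $\bar\Pi$ by $\pi_1(C[S^{-1}]_\Zb)$, where
$C$ is as in proposition~\ref{linear}.

An open subgroup $H$ of index $n$ gives a connected \'etale covering $Z\to C_\Qb$ of degree $n$,
whose model is \'etale over $C[S^{-1}]_{\cO_F}$. So $\gd$ is supported above $S$, and
$d(Z)\le n^t$ by lemma~\ref{dlemma}\,(iii). Let $Y$ be as in proposition~\ref{linear}. Then
$Y[S^{-1}]_\Zb$ is a dense open subscheme of the normal scheme which corresponds to $H$. Hence $H$
is a quotient of $\pi_1(Y[S^{-1}]_\Zb)$.

We apply theorem~\ref{i2} to the abelian \'etale coverings of $Y[S^{-1}]_\Zb$, which have root
different $1$. Here $\theta=\theta(X)$, $\tau=1$, $g\le s\le cn$ and $h(Y[S^{-1}])\le h(Y)$. Using
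(\ref{bost}) and proposition~\ref{linear}, we get
\[
(1-2\theta(X))\log\#H^{ab}\le2cn(1+t\log n)+cn\log(2\pi).
\]
This proves the assertion for $\bar\Pi$.

Now let $S=\varnothing$, and let $H$ be open of index $n$ in $\Pi=G(K^k|K)$. Put
$k_1=K^k\cap\Qb$. The image $\Pi_0$ of $\bar\Pi$ in $\Pi$ is the kernel of the surjection
$\Pi\to G(k_1|k)$. The image of $H$ in $G(k_1|k)$ is $G(k_1|k')$ for a field $k'$ with
$[k':k]\le n$. We obtain an exact sequence
\begin{equation}\label{seq}
(H\cap\Pi_0)^{ab}\longrightarrow H^{ab}\longrightarrow G(k_1|k')^{ab}\longrightarrow0 .
\end{equation}
Since $H\cap\Pi_0$ has index at most $n$ in $\Pi_0$, the first part of the proof bounds the order
of the left hand group exponentially in $n$.

For the right hand group, use theorem~\ref{rumely} to choose a point of $X(\cO_F)$ and an integer
$b\ge1$ such that $\Spec(\cO_F[1/b])$ is mapped to $U$. These choices do not depend on $H$. Pulling
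back along this point shows that $k_1F|F$ is tamely ramified, and unramified at the finite primes
not dividing $b$.

Put $L=k'F$ and $\nu=[L:\Q]\le n[F:\Q]$. The different of $L|F$ divides $b$, so the absolute
discriminants satisfy $|d_L|\le(b|d_F|)^\nu$. Every ideal class of $L$ contains an integral ideal
of norm at most $|d_L|^{1/2}$. Hence the class number satisfies
$h_L\le\zeta_L(2)|d_L|\le2^\nu|d_L|$. The maximal abelian subextension of $k_1F|L$ lies in the
narrow ray class field modulo $b$, whose degree over $L$ is at most $(2b)^\nu h_L$. Therefore
\[
\#G(k_1|k')^{ab}\le[F:\Q]\,\big(4b^2|d_F|\big)^{n[F:\Q]},
\]
which completes the proof.
\end{demo}

The following two examples show that the exponential bound cannot be improved for either group.

\begin{example}\label{exgrowth}\rm
By \cite{K-P}, th.~1.1 (see also \cite{Ch}), there is a regular projective arithmetic surface $X_0$
over $\Z$ with a section $P$ and with \'etale Galois coverings $X_j\to X_0$ of degree $2^j$, for
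all $j$. Their generic fibres are geometrically connected, and $P$ splits completely in them. Let
$g_j$ be the genus of $X_{j,\Qb}$. We have $g_0\ge2$, since otherwise the tower would be abelian,
contrary to theorem~\ref{i1}. Thus $g_j>2^j$.

Let $x$ be the point of $P$ above $2$, and let $w$ be a local equation of $P$ at $x$. Then
$\hat\cO_{X_0,x}=\Z_2[[w]]$. Blow up three times, each time in the point above $2$ of the strict
transform of $P$. Remove all components of the fibre above $2$ except the last exceptional curve,
and let $X=U$ be the smooth locus of what remains. The scheme $X$ has a section. Its formal
completion along the fibre above $2$ has coordinate ring $\Z_2\langle u\rangle$, where $w=8u$.

Put $Y=X_j\times_{X_0}X$. We claim that every connected \'etale double covering of $Y_\Qb$ has root
different $1$. Descend the covering to a number field $F$. It is tame along the fibres of odd
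characteristic. Let $\Lambda$ be the completion of $\cO_F$ at a prime above $2$. The complete local
rings of $(X_j)_{\cO_F}$ at the points above $x$ and this prime are copies of $\Lambda[[w]]$. This
ring is factorial. So over $\Lambda[[w]][1/2]$ the covering is given by the square root of a unit
\[
a\,(1+w\phi(w)),\qquad a\in\Lambda[1/2]^\times,\quad\phi\in\Lambda[[w]].
\]
After enlarging $F$, the finitely many constants $a$ which occur are squares. The binomial series
shows that $1+8u\phi(8u)$ is a square in $\Lambda\langle u\rangle$. Hence the covering is unramified
along the fibres of $Y_{\cO_F}$ above $2$, and the claim follows from lemma~\ref{dlemma}\,(ii).

So the subgroup $H=\pi_1(Y_\Zb)$, which has index $n=2^j$ in $\bar\Pi$, satisfies
$\#H^{ab}\ge2^{2g_j}>4^n$.
\end{example}

\begin{example}\label{exgrowth2}\rm
For $\Pi$, a standard argument with class field towers suffices. Let $k$ be an imaginary quadratic
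field with sufficiently many ramified primes. By the Golod--Shafarevich theorem, it has an infinite
unramified $2$-extension in which the primes above $3$ and $5$ split completely (\cite{NSW}, ch.~X,
\S10). Let $X=\Spec(\cO_k)$ and $U=\Spec(\cO_k[1/15])$. A subextension $L$ of degree $n$ has at least
$2n$ primes above $15$, while $\cO_L^\times$ is generated by $n$ elements. So the ray class group of
$L$ modulo the product of these primes has $2$-rank at least $n$. The subgroup $H\subset\Pi$ which
corresponds to $L$ therefore satisfies $\#H^{ab}\ge2^n$.
\end{example}

Finally, suppose that $X=U$ has a section. Then the extension $k_1|k$ in the proof of
theorem~\ref{main} is unramified at all finite primes. So (\ref{seq}) and corollary~\ref{proper}
give the following effective form of \cite{S1}, cor.~3.3.

\begin{corol}
Let $X$ be an arithmetic scheme which is proper over $\cO_k$ and has a section. Assume that its
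generic fibre is a curve of genus $g$ with Jacobian $J$. Then
\[
\#\pi_1(X)^{ab}\le h_k^+\,(2\pi)^g\exp(2h(J)),
\]
where $h_k^+$ is the narrow class number of $k$.
\end{corol}

\end{document}
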